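\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\title{Silting objects which are not of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16E35, 18G80, 16D90, 16G20}
\keywords{silting object, tilting object, finite type, countable type, t-structure, finite dimensional algebra}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\DgEnd}{DgEnd}
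\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ho}{H}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
The finite type theorem of tilting theory does not extend to silting objects, even over finite dimensional algebras. We construct an algebra of dimension $40$ having continuum many silting objects which are not of finite type. Over an arbitrary ring, every silting object is of countable type.
\end{abstract}

\maketitle

\section{Introduction}

A \textsl{t-structure} in the derived category $\bD(R)$ of a ring $R$ is a pair $(\U,\V)$ of full subcategories such that
\begin{enumerate}
\item $\Hom(\U,\V)=0$;
\item $\U[1]\subseteq\U$ and $\V[-1]\subseteq\V$;
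\item each object $X$ lies in a triangle $U\to X\to V\to U[1]$ with $U\in\U$ and $V\in\V$.
\end{enumerate}
For a class of objects $\X$ and a set $I$ of integers, $\X^{\perp_I}$ consists of those $Y$ with $\Hom(X,Y[i])=0$ for all $X\in\X$ and $i\in I$. Following \cite{PV} and \cite{NSZ}, an object $T$ is \textsl{silting} if $(T^{\perp_{>0}},T^{\perp_{\leq0}})$ is a t-structure. Then $T^{\perp_{>0}}$ is its \textsl{silting class}, and the abelian category $T^{\perp_{\neq0}}$ is its \textsl{heart}. If all coproducts of copies of $T$ lie in the heart, $T$ is called \textsl{tilting}. Two silting objects are \textsl{equivalent} if their silting classes agree. Finally, $T$ is \textsl{of finite type} if $T^{\perp_{>0}}=\X^{\perp_{>0}}$ for a set $\X$ of compact objects.

Two theorems make infinitely generated tilting modules manageable. The first one is the Finite Type Theorem of Bazzoni--Herbera \cite{BHe} and Bazzoni--\v S\v tov\'\i\v cek \cite{BS}. In the form given by Marks and Vit\'oria \cite{MV}, it says that a silting object is of finite type whenever it is a bounded complex of projectives. Thus $T$ is determined, up to equivalence, by the essentially small category
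\[\CS(T)=\{S\in\bD(R)\mid S\text{ is compact and }\Hom(S,T^{\perp_{>0}})=0\}.\]
This is the basis of the classification results in the subject. The second one is the Tilting Theorem \cite{Ba10}, \cite{BMT}: after replacing $T$ by an equivalent object, $\RHom_R(T,-)$ is fully faithful. Breaz and Modoi \cite{BM} extended it to the two term complexes attached to the silting modules of \cite{AMV}.

The definition of a silting object involves no boundedness, and unbounded examples arise already over $\Z$ and over the Kronecker algebra, see \cite{AH}. In this generality finite type is imposed as a hypothesis, for instance in the silting--cosilting duality of \cite{AH} and in results on change of rings in \cite{BHM} and \cite{BMM}. This raises the question whether it always holds.

The main aim of this paper is to answer this question negatively for finite dimensional algebras. We construct an algebra $\Lambda$ of dimension $40$ and global dimension at most $3$, a four term silting complex $\BP$ over $\Lambda$, and $2^{\aleph_0}$ pairwise inequivalent silting objects $T$, none of finite type, which all satisfy $\CS(T)=\CS(\BP)$ (Theorem \ref{main}). Hence $\CS(T)$ does not even detect whether $T$ is bounded. We know of no earlier silting object over a finite dimensional algebra which is not of finite type. Two further results describe what remains of the bounded theory. Over every ring, a silting class is definable and is determined by countably generated complexes (Theorem \ref{countable}). On the other hand, over a valuation domain both the Finite Type Theorem and the Tilting Theorem can fail for a tilting object (Theorem \ref{valuation}).

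The closest earlier examples concern the dual notions. Bazzoni \cite{Ba07} found cotilting modules over valuation domains which are not of cofinite type, and the corresponding t-structures were classified in \cite{BHr}. Like Keller's example \cite{Ke}, they come from idempotent ideals. In contrast with our examples, they can be bounded. The tilting object of Theorem \ref{valuation} combines such an ideal with the construction of silting objects from chains of ring epimorphisms in \cite{AH}. Over $\Lambda$ the role of the ideal is played by a densely ordered chain of modules. Such chains are familiar from string algebras, see \cite{Sch}, and our use of them is modelled on the ephemeral persistence modules of \cite{CCS}. Theorem \ref{countable} is a short deduction from a theorem of \v Saroch \cite{Sa}.

Section \ref{prelim} collects the results which we quote. Section \ref{silting} contains criteria for recognizing silting objects, followed by Theorems \ref{countable} and \ref{valuation}. In Section \ref{fd} we construct $\Lambda$ and prove the main theorem.

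\section{Preliminaries}\label{prelim}

Rings are unital and modules are right modules. Unadorned $\Hom$ is taken in $\bD(R)$, and $\bD^{\leq n}$ is the class of complexes without cohomology in degrees greater than $n$. We write $\Add X$ for the class of summands of coproducts of copies of $X$. A class $\X$ \textsl{generates} if $\X^{\perp_\Z}=0$.

If $X$ is the homotopy colimit of a sequence $X_0\to X_1\to\cdots$, then $\Ho^j(X)=\varinjlim\Ho^j(X_n)$, and for every $Z$ there is the \textsl{Milnor sequence}
\[0\to{\varprojlim}^1\Hom(X_n,Z[-1])\to\Hom(X,Z)\to\varprojlim\Hom(X_n,Z)\to0.\]
This applies in particular to the direct limit of a sequence of modules.

We call a subcategory of $\bD(R)$ \textsl{suspended} if it is closed under $[1]$, extensions and coproducts. It is then closed under cones and homotopy colimits of sequences. It is also closed under direct limits of complexes, as one sees by filtering the bar resolution of a direct limit. Let $\Susp\X$ be the smallest suspended subcategory containing $\X$. By \cite{AJS} we have:
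\begin{itemize}
\item[(F1)] For every set of objects $\X$, the pair $(\Susp\X,\X^{\perp_{\leq0}})$ is a t-structure.
\end{itemize}

For a class $\C$ of modules over a ring put $\C^{\perp_1}=\{M\mid\Ext^1(\C,M)=0\}$. We will use the following results.
\begin{itemize}
\item[(F2)] (Eklof--Trlifaj \cite{ET}.) If $\C$ is a set, every module $M$ embeds in a module $M'\in\C^{\perp_1}$ such that $M'/M$ is a transfinite extension of modules from $\C$. Moreover, $\Ext^1(M'/M,\C^{\perp_1})=0$.
\item[(F3)] (\v Saroch \cite[Theorem 6.1]{Sa}, extending \cite{SS}.) If $\B=\C^{\perp_1}$ is closed under direct limits, then $\B=\C_0^{\perp_1}$ for a set $\C_0$ of countably presented modules. Moreover, $\B$ is definable, so it is closed under pure submodules.
\end{itemize}

To apply them to complexes, let $\widetilde R$ be obtained by adjoining a unit to the path ring over $R$ of the quiver $\cdots\to\bullet\to\bullet\to\cdots$, taken modulo the paths of length two. Denote by $e_n$, $n\in\Z$, the trivial paths. Complexes of $R$-modules are the $\widetilde R$-modules $X$ with $X=\bigoplus_nXe_n$. The functor $u(M)=\bigoplus_nMe_n$ from $\widetilde R$-modules to complexes is exact and preserves direct limits. Its left adjoint is the inclusion, and its right adjoint is $X\mapsto\widehat X=\prod_nXe_n$. Both are exact, and $u\widehat X=X$. Hence\[\Ext^1(X,M)\cong\Ext^1(X,uM)\quad\text{and}\quad\Ext^1(M,\widehat X)\cong\Ext^1(uM,X).\]
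A complex $X$ is \textsl{cofibrant} if $\Ext^1(X,N)=0$ for all acyclic complexes $N$. Every object of $\bD(R)$ has a cofibrant representative. If $X$ is cofibrant, then $\Ext^1(X,Z)\cong\Hom(X,Z[1])$ for all complexes $Z$.

\section{Unbounded silting objects}\label{silting}

\subsection{Silting objects and silting classes}
The next lemmas are variants of known criteria, cf. \cite[Proposition 4.13]{PV}, \cite[Theorem 4.11]{An} and \cite{BHM}. We prove them in the form in which they will be used.

\begin{lem}\label{basic}
If $T$ generates and $T\in\Y\subseteq T^{\perp_{>0}}$ for a suspended subcategory $\Y$, then $T$ is silting and $\Y=T^{\perp_{>0}}$.
\end{lem}

\begin{proof}
For $X\in T^{\perp_{>0}}$, (F1) gives a triangle $U\to X\to V\to U[1]$ with $U\in\Susp T\subseteq\Y$ and $V\in T^{\perp_{\leq0}}$. Then $V$ also lies in $T^{\perp_{>0}}$, so $V=0$. Hence $\Susp T=\Y=T^{\perp_{>0}}$.
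\end{proof}

\begin{lem}\label{class}
Let $G\in\bD(R)$ and $\Y=G^{\perp_{>0}}$. If $\Y$ is contained in $\bD^{\leq0}$, is closed under coproducts and generates, then $\Y$ is a silting class.
\end{lem}

\begin{proof}
Take $G$ cofibrant, and apply (F2) to $M=G$ and $\C=\{G[-i]\mid i\geq0\}$. We get a triangle $G\to T\to G'\to G[1]$ with $T\in\Y$ and $\Ext^1(G',\Y)=0$. As $\Y$ contains the acyclic complexes, $G'$ is cofibrant and $\Hom(G',\Y[1])=0$. Therefore $\Y\subseteq T^{\perp_{>0}}$, and $\Hom(T,X)\to\Hom(G,X)$ is surjective for all $X\in\Y$. By Lemma \ref{basic} it remains to prove that $T$ generates.

Let $X_0\in\Y$, and let $X_1$ be the cone of the evaluation map $T^{(I)}\to X_0$, where $I=\Hom(T,X_0)$. Then $X_1\in\Y$ and $\Hom(T,X_1)=0$. So $\Hom(G,X_1)=0$, which means that $X_1\in\Y[1]$. By iteration we obtain objects $X_n\in\Y[n]\subseteq\bD^{\leq-n}$ and maps $X_n\to X_{n+1}$ with cones in $\Add T[n+1]$. Their homotopy colimit is zero. If $Z\in T^{\perp_\Z}$, all maps $\Hom(X_{n+1},Z[j])\to\Hom(X_n,Z[j])$ are bijective, and the Milnor sequence gives $\Hom(X_0,Z[j])=0$. Thus $Z\in\Y^{\perp_\Z}=0$.
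\end{proof}

\begin{lem}\label{sum}
Let $T=\bigoplus_iT_i\in\bD^{\leq0}$, where each $T_i$ is a bounded complex of projectives. If $T$ generates and $\Add T\subseteq T^{\perp_{>0}}$, then $T$ is silting.
\end{lem}

\begin{proof}
Let $\Y$ consist of the objects $X$ which admit, for each $n\geq1$, a triangle $F_n\to X\to X_n\to F_n[1]$ with $X_n\in\bD^{\leq-n}$ and $F_n$ a successive extension of objects of $\Add T,\dots,\Add T[n-1]$, in this order. Then $\Y$ is closed under coproducts. It is contained in $T^{\perp_{>0}}$, because for each $i$ we have $\Hom(T_i,\bD^{\leq-n})=0$ for large $n$.

Conversely, let $X_0\in T^{\perp_{>0}}$. Taking cones of evaluation maps, we obtain $X_n\in T^{\perp_{>0}}[n]$ and maps $X_n\to X_{n+1}$ with cones in $\Add T[n+1]$. Let $X_\infty$ be the homotopy colimit. The cone of $X_n\to X_\infty$ lies in $\bD^{\leq-n-1}$. Hence, for fixed $i,j$ and large $n$, we have $\Hom(T_i,X_\infty[j])\cong\Hom(T_i,X_n[j])=0$. It follows that $X_\infty=0$, so $X_n\in\bD^{\leq-n}$ and $X_0\in\Y$. Thus $T^{\perp_{>0}}=\Y$ is suspended, and Lemma \ref{basic} applies.
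\end{proof}

\subsection{Silting objects are of countable type}
A triangle $X\to Y\to Z\to X[1]$ is \textsl{pure} if its last map is killed by $\Hom(S,-)$ for all compact $S$. A class in $\bD(R)$ is \textsl{definable} if it has the form $\{X\mid\Hom(f,X)=0\text{ for all }f\in F\}$, where $F$ is a set of maps between compact objects. By \cite{LV} this is equivalent to closure under products, pure subobjects and pure quotients.

\begin{thm}\label{countable}
Let $R$ be a ring and let $T\in\bD(R)$ be a silting object. Then $T^{\perp_{>0}}$ is definable, and it equals $\X^{\perp_{>0}}$ for a set $\X$ of cofibrant complexes of countably generated modules.
\end{thm}

\begin{proof}
Take $T$ cofibrant and put $\Y=T^{\perp_{>0}}$. The class
\[\B=\{M\mid uM\in\Y\}=\{T[-i]\mid i\geq0\}^{\perp_1}\]
of $\widetilde R$-modules is closed under direct limits, since $\Y$ is suspended. Let $\C_0$ be given by (F3), and let $\X=u\C_0$. A complex $X$ lies in $\Y$ if and only if $\widehat X\in\B$, that is, $\Ext^1(\X,X)=0$. Taking $X$ acyclic shows that the complexes in $\X$ are cofibrant. Their terms are countably generated, and $\Y=\X^{\perp_{>0}}$ because $\Y[1]\subseteq\Y$.

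Let $X\to Y\to Z\to X[1]$ be a pure triangle with $Y\in\Y$. Represent $Z$ by a semi-free complex, so that it is a directed union of bounded complexes $Z_i$ of finitely generated free modules. The triangle comes from a degreewise split sequence $0\to X\to Y\to Z\to0$. By purity, its pullback to each $Z_i$ splits. Hence $X$ is a pure $\widetilde R$-submodule of $Y$, and $X\in\Y$ by (F3). Then $Z\in\Y$ as well. Closure under products is clear.
\end{proof}

Write $X^+=\Hom_\Z(X,\mathbb{Q}/\Z)$, and define cosilting objects dually to silting ones. The following was proved in \cite[Theorem 3.3]{AH} for objects of finite type.

\begin{cor}
The assignment $T\mapsto T^+$ is an injection from the equivalence classes of silting objects of $\bD(R)$ to those of cosilting objects of $\bD(R^{\mathrm{op}})$.
\end{cor}

\begin{proof}
We have $\Hom(N,T^+[j])\cong\Hom(T,N^+[j])$. So $T^+$ cogenerates, and the class $\V={}^{\perp_{>0}}(T^+)$ consists of all $N$ with $N^+\in T^{\perp_{>0}}$. Let $F$ be a set of maps defining $T^{\perp_{>0}}$. For $f\in F$ we have $\Hom(f,N^+)\cong\Ho^0(f\otimes^{\mathrm L}_RN)^+$ and $\Hom(f,X^{++})\cong\Hom(f,X)^{++}$. The first formula shows that $\V$ is closed under products. The second gives $T^{\perp_{>0}}=\{X\mid X^+\in\V\}$, which proves injectivity and that $T^+\in\V$. Since $T^+$ is pure-injective, it is cosilting by the criterion (C1)--(C3) of \cite[Section 3]{BHM}, which consists of the three properties just verified.
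\end{proof}

\subsection{A tilting object over a valuation domain}
Let $V$ be a valuation domain with value group $\bigoplus_{n\geq1}\Z\varepsilon_n$, ordered lexicographically so that $\varepsilon_n>j\varepsilon_{n+1}>0$ for all $n,j\geq1$. Choose $t_n\in V$ of value $\varepsilon_n$. The maximal ideal is $\fm=\bigcup_nt_nV$, and we put $\kappa=V/\fm$. The rings $V_n=V[t_{n+1}^{-1}]$, $n\geq0$, form a decreasing chain, and $V_0$ is the field of fractions. Put
\[E_0=V_0,\qquad E_n=V_{n-1}/V_n\ \ (n\geq1),\qquad T_*=E_0\oplus\bigoplus_{n\geq1}E_n[n-1].\]

\begin{thm}\label{valuation}
The object $T=\kappa\oplus T_*$ is tilting in $\bD(V)$, and the following statements hold.
\begin{enumerate}[{\rm (1)}]
\item $T$ is not of finite type.
\item There is no $T'$ equivalent to $T$ for which $\RHom_V(T',-):\bD(V)\to\bD(\DgEnd_V(T'))$ is fully faithful.
\item The derived category of the heart of $T$ is not equivalent to $\bD(V)$.
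\end{enumerate}
\end{thm}

\begin{proof}
Let $X$ be a module. By the Milnor sequence, $\RHom(V_{i-1},X)$ is $X$ if $t_i$ acts invertibly on $X$, and it is zero if $t_iX=0$. If $t_iX=X$, it is concentrated in degree $0$ and maps onto $X$. On $X=E_n^{(I)}$, the element $t_i$ acts invertibly for $i>n$, surjectively for $i=n$, and as zero for $i<n$. Using the sequences $0\to V_i\to V_{i-1}\to E_i\to0$, we find that $\RHom(E_i,X)$ vanishes unless $i\in\{n-1,n\}$. It is concentrated in degree $0$ if $i=n$ or $i=0$, and in degree $1$ if $i=n-1\geq1$.

In the same way $\RHom(E_n,\kappa^{(I)})=0$. Also $\RHom(\kappa,E_n^{(I)})=0$, since $t_{n+1}$ acts on it both as zero and invertibly. The Milnor sequence for $\fm=\bigcup t_nV$ gives $\RHom(\fm,\kappa^{(I)})=0$, so $\RHom(\kappa,\kappa^{(I)})=\kappa^{(I)}$. The coproduct of the objects $E_n^{(I)}[n-1]$ is also their product. Therefore $\Add T\subseteq T^{\perp_{\neq0}}$, and
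\begin{equation}\label{orth}
\RHom(\kappa,T_*^{(I)})=0=\RHom(T_*,\kappa^{(I)}).
\end{equation}

Let $X\in T_*^{\perp_\Z}$. Then $\RHom(V_n,X)=0$ for all $n$. Multiplication by $t_n$ on $V$ factors through $V_n$, so $\fm$ annihilates the cohomology of $X$. The Milnor sequence now gives $\RHom(\fm,X)=0$, hence $X\cong\RHom(\kappa,X)$. Thus $T$ generates. The modules $\kappa$ and $E_n$ have projective dimension at most $2$, so $T$ is tilting by Lemma \ref{sum}.

(1) Represent $S\in\CS(T)$ by a minimal complex of finitely generated free modules. Since $\Hom(S,\kappa[j])=0$ for $j\geq0$, its terms lie in positive degrees. If $T$ were of finite type, we would get $\bD^{\leq0}\subseteq T^{\perp_{>0}}$, and $\kappa$ would be projective.

(2) We have $\Add T'=\Add T$ by \cite[Lemma 4.5]{PV}. By \eqref{orth}, $T'\cong\kappa^{(I)}\oplus T''$ with $I\neq\emptyset$ and $\Add T''=\Add T_*$, and $\DgEnd_V(T')$ is quasi-isomorphic to the product of the endomorphism dg-algebras of the two summands. Hence the dg-module $\RHom(T',\fm)$ is the direct sum of $\RHom(\kappa^{(I)},\fm)$ and $\RHom(T'',\fm)$. The first is nonzero since $\Ext^1_V(\kappa,\fm)\neq0$. The second is nonzero since $\fm^2\neq0$. But $\fm$ is indecomposable.

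(3) The heart has enough projectives, and these form $\Add T$, see \cite[Section 4]{PV}. By \eqref{orth} it is a product of two nonzero abelian categories, so its derived category is a nontrivial product. The category $\bD(V)$ is not, as it is generated by the indecomposable object $V$.
\end{proof}

\section{Finite dimensional algebras}\label{fd}

\subsection{The setting and some basic properties}
Let $k$ be a field which is not algebraic over a finite field. Put $q=2$ in characteristic $0$, and otherwise let $q\in k$ be transcendental over the prime field. We fix the following notation.
\begin{itemize}
\item For the finite words $w$ in two letters $a,b$ we define $z_w\in k$ by $z_\emptyset=1$, $z_{wa}=qz_w$ and $z_{wb}=qz_w+1$. These scalars are pairwise distinct.
\item $\BD$ is the set of dyadic rationals in $(0,1)$. We identify the word $w_1\cdots w_n$ with $\frac12+\sum_{i=1}^n\pm2^{-i-1}$, where the sign is $+$ if $w_i=a$ and $-$ if $w_i=b$. This is a bijection onto $\BD$.
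\item $H$ is the Kronecker algebra. An $H$-module is a pair $Z=(f,g)$ of parallel linear maps. The formulas $Z^\alpha=(f,q^{-1}g)$ and $Z^\beta=(f,qg+f)$ define autoequivalences of the category of $H$-modules.
\item For $z\in k$, $O_z$ is the $H$-module given by $1,z:k\to k$. Thus $O_z^\alpha=O_{z/q}$ and $O_z^\beta=O_{qz+1}$. The space $\Ext^j_H(O_z,O_{z'})$ is one dimensional if $z=z'$ and $j\in\{0,1\}$, and it is zero otherwise.
\end{itemize}

Let $\Lambda$ be the bound quiver algebra with six vertices whose modules are the triples $X=(X_1,X_2,X_3)$ of $H$-modules endowed with $H$-linear maps
\[\alpha:X_1^\alpha\to X_2,\quad\gamma:X_1\to X_2,\quad\beta:X_2^\beta\to X_3,\quad\delta:X_2\to X_3\]
such that $\beta\alpha=0$. The functors $X\mapsto X_i$ have exact left adjoints
\begin{gather*}
\Ind_1Z=(Z,\,Z\oplus Z^\alpha,\,Z\oplus Z^\alpha\oplus Z^\beta),\\
\Ind_2Z=(0,Z,Z\oplus Z^\beta),\qquad\Ind_3Z=(0,0,Z).
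\end{gather*}
Therefore $\Ext^j_\Lambda(\Ind_iZ,X)\cong\Ext^j_H(Z,X_i)$, and $\Lambda=\bigoplus_i\Ind_iH$ has dimension $40$. Every $\Lambda$-module $X$ has a resolution
\begin{equation}\label{res}
\begin{split}
0\to\Ind_3\big((X_1^\alpha)^\beta\big)&\to\Ind_2(X_1\oplus X_1^\alpha)\oplus\Ind_3(X_2\oplus X_2^\beta)\\
&\to\textstyle\bigoplus_i\Ind_iX_i\to X\to0.
\end{split}
\end{equation}
Its terms correspond to the relation, the four arrows and the three vertices. On the summand of an arrow $\xi$ the differential is $x\mapsto\xi\otimes x-\xi(x)$. On the summand of the relation it sends $x$ to $\beta\otimes x$ in the summand of $\alpha$ plus $\alpha(x)$ in that of $\beta$. If we forget the action of $H$, this is the standard resolution \cite{BK} for the quiver $1\rightrightarrows2\rightrightarrows3$ with one zero relation, so it is exact. In particular $\Lambda$ has global dimension at most $3$, and its finite dimensional modules are compact in $\bD(\Lambda)$.

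For $t\in\BD$ let $h_t$ be the contravariant functor on the ordered set $\BD$ with $h_t(r)=k$ for $r\leq t$, $h_t(r)=0$ for $r>t$, and identities between its nonzero values. Note that $h_t\subseteq h_{t'}$ for $t\leq t'$.

\begin{prop}\label{chain}
There is a direct system $(M_r)_{r\in\BD}$ of finite dimensional $\Lambda$-modules such that $\Ext^j_\Lambda(M_r,M_t)=0$ for $j\geq2$, and
\[\Ext^j_\Lambda(M_r,M_t)\cong h_t(r)\quad\text{for }j=0,1,\]
naturally in $r$ and $t$.
\end{prop}

\begin{proof}
Consider the tree with vertices $(w,i)$, where $w$ is a word and $i\in\{1,2,3\}$, and with arrows
\[(wa,2)\xleftarrow{\gamma_w}(w,1)\xrightarrow{\alpha_w}(w,2)\xrightarrow{\beta_w}(w,3)\xleftarrow{\delta_w}(wb,2).\]
Attach the $H$-modules $O_{z_{wa}}$, $O_{z_w}$, $O_{z_{wb}}$ to $(w,1)$, $(w,2)$, $(w,3)$ respectively. Let $\Pi_r$ be the geodesic from the root $(\emptyset,2)$ to $(r,2)$. We define $(M_r)_i$ as the direct sum of the modules attached to the vertices $(w,i)$ of $\Pi_r$. The maps $\alpha,\beta,\gamma,\delta$ have the identity as a component for each arrow of $\Pi_r$ with the same name, and no other components. They are $H$-linear by the choice of the $z_w$. Since $\Pi_r$ never contains both $\alpha_w$ and $\beta_w$, we have $\beta\alpha=0$.

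Fix $r$ and $t$. The resolution \eqref{res} of $M_r$ gives a spectral sequence converging to $\Ext^{i+j}_\Lambda(M_r,M_t)$, whose terms $E_1^{i,j}$ are groups $\Ext^j_H$. Only the rows $j=0,1$ are nonzero. As the $z_w$ are distinct, each of these rows is a complex $C^0\to C^1\to C^2$ with the following bases:
\begin{itemize}
\item for $C^0$, the vertices of $\Pi_r\cap\Pi_t$;
\item for $C^1$, the arrows with source in $\Pi_r$ and target in $\Pi_t$;
\item for $C^2$, the words $w$ with $(w,1)\in\Pi_r$ and $(w,3)\in\Pi_t$.
\end{itemize}
The entry of the first differential from a vertex to an arrow is nonzero exactly when they are incident.

Let $m$ be the longest common prefix of $r$ and $t$, so that $\Pi_r\cap\Pi_t=\Pi_m$. The basis of $C^1$ consists of the arrows of $\Pi_m$ and of $e\leq2$ extra arrows: $\alpha_m$ if $r$ begins with $ma$, and $\beta_m$ if $t$ begins with $mb$. Observe that $e=0$ if and only if $r\leq t$. We have $C^2=0$ unless $e=2$. In that case $C^2=k$, and the second differential is nonzero on $\alpha_m$ because $\beta_m$ belongs to $\Pi_t$.

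Since $\Pi_m$ is a line, the map from $C^0$ to the span of the arrows of $\Pi_m$ is surjective, and its kernel is spanned by a vector with all coordinates nonzero. If $e>0$, it follows that the first differential is injective. The second one is surjective and the Euler characteristic is $0$, so the row is exact. If $e=0$, the only cohomology is that one dimensional kernel in $C^0$.

This computes all extension groups. It also shows that, for $r\leq t$ and $j=0,1$, taking the component at the root is an isomorphism
\[\Ext^j_\Lambda(M_r,M_t)\to\Ext^j_H(O_{1},O_{1}).\]
Let $M_r\to M_t$ be the unique map which is the identity at the root. These maps form a direct system, for which the displayed isomorphisms are natural.
\end{proof}

For a contravariant functor $N$ from $\BD$ to vector spaces, let $\Phi N$ be the tensor product of $N$ with the system $(M_r)$ over $\BD$. Thus $\Phi$ is $k$-linear, preserves colimits, and $\Phi h_t=M_t$. Call $N$ \textsl{flat} if its transition maps are injective. A finitely generated subfunctor of a flat functor is given by a finite flag of finite dimensional spaces, so it is a finite direct sum of functors $h_t$. Since $M_r$ is compact, passing to direct limits in Proposition \ref{chain} gives, for flat $N$, natural isomorphisms
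\begin{equation}\label{flat}
\Ext^j_\Lambda(M_r,\Phi N)\cong N(r)\ \ (j=0,1),\qquad\Ext^j_\Lambda(M_r,\Phi N)=0\ \ (j\geq2).
\end{equation}

The \textsl{level} $\ell(x)$ of $x\in\BD\cup\{1\}$ is the integer $n$ for which $2^nx$ is odd. For $x\in\BD$ put $x'=x+2^{-\ell(x)}\in\BD\cup\{1\}$. Then $\ell(x')<\ell(x)$, and $x\leq y<x'$ implies $\ell(x)\leq\ell(y)$. For $x\in\BD\cup\{1\}$ let $M_x^-=\varinjlim_{r<x}M_r$. For $x\in\BD$ we fix triangles
\[M_x^-\to M_x\to W_x\to M_x^-[1]\quad\text{and}\quad M_x^-\to M_{x'}^-\to I_x\to M_x^-[1].\]
Finally, let
\[\E=\{X\in\bD^{\leq0}\mid\RHom(I_x,X)=0\text{ for all }x\in\BD\}.\]
This class is closed under $[1]$. It contains every $X\in\bD^{\leq0}$ such that $\RHom(M_r,X)=0$ for all $r$.

\begin{lem}\label{ext}
Let $x,y\in\BD$, and let $X$ be $M_y$ or $M_y^-$. Then $\Hom(I_x,X[j])\neq0$ if and only if $x\leq y<x'$ and $j\in\{1,2\}$. Moreover, $W_y$ and $M_1^-$ belong to $\E$.
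\end{lem}

\begin{proof}
Let $s\in\BD\cup\{1\}$ and $j\in\{0,1\}$. By \eqref{flat}, the inverse system $\Ext^j_\Lambda(M_r,X)$, $r<s$, is constant with value $k$ if $s\leq y$, and it is eventually zero if $s>y$. By the Milnor sequence, $\Hom(M_s^-,X[j])$ is $k$ if $s\leq y$ and $j\in\{0,1\}$, and it is zero in all other cases. The restriction maps between the nonzero groups are bijective, and so are the maps induced by $M_y^-\to M_y$. The same computation applies to $X=M_1^-$, with $y=1$. All assertions now follow from the two triangles.
\end{proof}

\begin{lem}\label{cell}
There is a triangle $K\to\Lambda[3]\to N\to K[1]$ with $K\in\Susp\{M_r\mid r\in\BD\}$ and $N\in\E$.
\end{lem}

\begin{proof}
By (F1) there is such a triangle with $K$ as stated and $\Hom(M_r,N[j])=0$ for all $r$ and all $j\leq0$. Clearly $N\in\bD^{\leq0}$. The class $\{M_r\mid r\in\BD\}^{\perp_{>0}}$ is suspended, because the $M_r$ are compact. It contains all $M_t[1]$, hence $K[1]$. It contains $\Lambda[3]$ by the bound on the global dimension. So it contains $N$, and $\RHom(M_r,N)=0$ for all $r$.
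\end{proof}

\subsection{A family of silting classes}
Let $\varphi:\{1,2,\dots\}\to\{0,1,\dots\}$ be strictly increasing, and write $\varphi_x=\varphi(\ell(x))$ for $x\in\BD$. We put
\[\CZ_\varphi=\{I_x[\varphi_x]\mid x\in\BD\}^{\perp_{>0}}\quad\text{and}\quad\Y_\varphi=\CZ_\varphi\cap\bD^{\leq0}.\]
Then $\E\subseteq\Y_\varphi$. By Lemma \ref{ext}, for $y\in\BD$ and $n\in\Z$ we have
\begin{equation}\label{shift}
M_y[n]\in\CZ_\varphi\iff M_y^-[n]\in\CZ_\varphi\iff n\geq\varphi_y+2.
\end{equation}
The objects $I_x$ are not compact. In the next lemma the growth of $\varphi$ makes up for this.

\begin{lem}\label{coprod}
The class $\CZ_\varphi$ is closed under coproducts.
\end{lem}

\begin{proof}
Let $X=\bigoplus_\lambda X_\lambda$ with $X_\lambda\in\CZ_\varphi$. By the five lemma it is enough to show that
\[B^j=\bigoplus\nolimits_\lambda\Hom(M_x^-,X_\lambda[j])\longrightarrow\Hom(M_x^-,X[j])\]
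is bijective for all $x\in\BD\cup\{1\}$ and $j\in\Z$. For $n>\ell(x)$ put $x_n=x-2^{-n}$, so that $\ell(x_n)=n$ and $x_n'=x$. Consider the towers
\[A_n^j=\bigoplus\nolimits_\lambda\Hom(M_{x_n},X_\lambda[j]),\qquad B_n^j=\bigoplus\nolimits_\lambda\Hom(M_{x_n}^-,X_\lambda[j]).\]
The maps $M_{x_n}^-\to M_{x_n}\to M_{x_{n+1}}^-$ interleave them, so they have the same $\varprojlim$ and the same $\varprojlim^1$. The cone of $M_{x_n}^-\to M_x^-$ is $I_{x_n}$, and $\Hom(I_{x_n},X_\lambda[i])=0$ for $i>-\varphi(n)$. Hence $B^j\to B_n^j$ is bijective as soon as $\varphi(n)>-j$. Therefore $\varprojlim A_n^j=B^j$ and $\varprojlim^1A_n^j=0$ for all $j$. By compactness $A_n^j=\Hom(M_{x_n},X[j])$, and the Milnor sequence for $M_x^-=\varinjlim M_{x_n}$ finishes the proof.
\end{proof}

\begin{prop}\label{family}
The class $\Y_\varphi$ is a silting class, and it determines $\varphi$. It contains no shift of $\Lambda$.
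\end{prop}

\begin{proof}
We have $\Y_\varphi=G^{\perp_{>0}}$ for $G=\Lambda\oplus\bigoplus_xI_x[\varphi_x]$. This class is closed under coproducts by Lemma \ref{coprod}. It contains $\E$ and, by \eqref{shift}, a shift of each $M_y$. So it generates by Lemma \ref{cell}, and it is a silting class by Lemma \ref{class}.

The function $\varphi$ can be read off from \eqref{shift}. If $\Lambda[n]\in\Y_\varphi$, then $\Y_\varphi$ contains $\Susp\Lambda[n]=\bD^{\leq-n}$, hence all $M_y[n]$. This contradicts \eqref{shift}, since $\varphi$ is unbounded.
\end{proof}

\subsection{The failure of finite type}
Let $\CS$ be the class of compact objects $S$ with $\Hom(S,\E)=0$, and let
\[\Y=\{X\in\bD(\Lambda)\mid\Hom(\CS,X)=0\}.\]
Since $\CS$ is closed under $[-1]$, the class $\Y$ is suspended. It contains $\E$, and it is contained in $\bD^{\leq0}$ because $\Lambda[-1]\in\CS$. The following result should be compared with \eqref{shift}.

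\begin{prop}\label{key}
All modules $M_r$, $r\in\BD$, belong to $\Y$.
\end{prop}

\begin{proof}
Let $S\in\CS$, and suppose that the set $A=\{r\in\BD\mid\Hom(S,M_r)\neq0\}$ is nonempty. Since $W_r\in\E$, the map
\[\varinjlim\nolimits_{t<r}\Hom(S,M_t)=\Hom(S,M_r^-)\to\Hom(S,M_r)\]
is surjective. Hence $A$ has no least element. Choose $r_1>r_2>\cdots$ in $A$ such that every element of $A$ is greater than some $r_n$, and choose nonzero maps $g_n:S\to M_{r_n}$.

The functor $N=\prod_nh_{r_n}$ is flat, and its projections induce a map
\[\pi:\Phi N\to\prod\nolimits_nM_{r_n}.\]
By \eqref{flat}, $\Ext^j_\Lambda(M_r,\pi)$ is bijective for all $r$ and $j$. So the cone of $\pi$ lies in $\E$, and the map $(g_n)_n:S\to\prod_nM_{r_n}$ factors through $\pi$. Now $\Phi N$ is a direct limit of finite direct sums of modules $M_t$, and $S$ is compact. Therefore all $g_n$ factor through one finite sum $M_{t_1}\oplus\dots\oplus M_{t_p}$. We may omit the summands with $t_i\notin A$. Then $r_n<\min_it_i$ for large $n$, so $\Hom(M_{t_i},M_{r_n})=0$ for all $i$. Thus $g_n=0$, a contradiction.
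\end{proof}

\begin{thm}\label{main}
Let $k$ be a field which is not algebraic over a finite field, and let $\Lambda$ be the $40$-dimensional $k$-algebra defined above. There are silting objects $\BP$ and $T_\varphi$ in $\bD(\Lambda)$, where $\varphi$ runs through a set of cardinality $2^{\aleph_0}$, such that:
\begin{enumerate}[{\rm (1)}]
\item $\BP$ is a complex of projectives concentrated in degrees $-3,\dots,0$;
\item the $T_\varphi$ are pairwise inequivalent;
\item $\CS(T_\varphi)=\CS(\BP)$ for all $\varphi$;
\item no $T_\varphi$ is of finite type.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{key} and Lemma \ref{cell} we have $\Lambda[3]\in\Y$, hence
\[\bD^{\leq-3}\subseteq\Y\subseteq\bD^{\leq0}.\]
Moreover $\Y=G^{\perp_{>0}}$, where $G$ is the coproduct of the objects $S[1]$ for $S$ in a skeleton of $\CS$. By Lemma \ref{class}, $\Y=\BP^{\perp_{>0}}$ for a silting object $\BP$. Since $\BP\in\bD^{\leq0}$ and $\Hom(\BP,\bD^{\leq-4})=0$, it has a projective resolution of the stated form.

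(2) By Proposition \ref{family} we can choose, for each strictly increasing $\varphi$, a silting object $T_\varphi$ with silting class $\Y_\varphi$, and these classes are distinct.

(3) We first prove that $\Y_\varphi\subseteq\Y$. Let $\U=\Susp\{I_y[\varphi_y]\mid y\in\BD\}$. By Proposition \ref{key}, the suspended class $\Y$ contains all $M_y^-$ and all $I_y$, so $\U\subseteq\Y$. The object $I_y[\varphi_y+1]$ is an extension of $M_y^-[\varphi_y+2]$ by $M_{y'}^-[\varphi_y+1]$. The former lies in $\CZ_\varphi$ by \eqref{shift}. So does the latter: if $y'=1$ we use Lemma \ref{ext}, and otherwise $\varphi_{y'}<\varphi_y$. By Lemma \ref{coprod} it follows that $\U[1]\subseteq\CZ_\varphi$.

Given $X\in\Y_\varphi$, (F1) provides a triangle $U\to X\to V\to U[1]$ with $U\in\U$ and $\Hom(I_y[\varphi_y],V[j])=0$ for all $y$ and all $j\leq0$. Both $X$ and $U[1]$ lie in $\Y_\varphi$, hence so does $V$. Thus the vanishing also holds for $j>0$, which means that $V\in\E\subseteq\Y$. Therefore $X\in\Y$.

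The inclusions $\E\subseteq\Y_\varphi\subseteq\Y$ give $\CS(\BP)\subseteq\CS(T_\varphi)\subseteq\CS$. We also have $\CS\subseteq\CS(\BP)$ by the definition of $\Y$, so the three classes coincide.

(4) Suppose that $\Y_\varphi=\X^{\perp_{>0}}$ for a set $\X$ of compact objects. Then $\X[-i]\subseteq\CS(T_\varphi)=\CS$ for all $i>0$, so $\Y\subseteq\Y_\varphi$. Hence $\Lambda[3]\in\Y_\varphi$, which contradicts Proposition \ref{family}.
\end{proof}

\begin{rem}
Theorem \ref{main} shows that the countably generated complexes in Theorem \ref{countable} cannot be replaced by compact ones, even for algebras of finite dimension and finite global dimension. We do not know whether a finite dimensional algebra can have a \emph{tilting} object which is not of finite type.
\end{rem}

\end{document}
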